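\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\cproof}{\noindent{\it Proof of Claim.}\ }
\newcommand{\cqed}{\hfill\rule{1.3mm}{3mm}\medskip}
\newcommand{\V}{\mathcal{V}}
\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pol}{Pol}

\begin{document}

\title[Projective algebras in locally finite varieties]
{Locally finite varieties whose projective algebras are free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 08B30; Secondary: 08B20, 08A40, 17A30}
\keywords{Projective algebra, free algebra, E-minimal algebra,
  twin polynomials, nilpotence, Kaplansky's Theorem}

\begin{abstract}
A variety is called \emph{projective-free} if every retract of one of
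its free algebras is free. We prove that a nontrivial locally finite
variety $\V$ is projective-free if and only if (i) every finite
algebra in $\V$ is E-minimal and (ii) $\V$ has a nullary operation
whenever it has a constant unary term operation. We also determine
the locally finite varieties that have only polynomially many
$n$-generated projective algebras. It follows that the finite
projective algebras in a locally finite variety of nonassociative
algebras over a field are all free exactly when the variety is
locally nilpotent. This solves a problem of Bahturin and Olshanskii.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In 1954, Philip Hall showed in \cite{hall} that retracts of free
groups are free in any nilpotent variety of groups whose exponent is
zero or a prime power. Four years later, Irving Kaplansky reached the
same conclusion for modules over a local ring \cite{kaplansky}. The
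retracts of the free algebras of a variety $\V$ are its
\textbf{projective} algebras, and we call $\V$
\textbf{projective-free} if all of them are free. (Katsov
\cite{katsov} calls such varieties $p$-Schreier.) Sufficient
conditions for this property in general varieties were given by
Pirashvili \cite{pirashvili} and Menni \cite{menni}.

Bahturin and Olshanskii proposed a necessary and sufficient condition
for linear algebras, that is, for vector spaces with a bilinear, not
necessarily associative, multiplication. Problem~7 of \cite{BO} asks
the following.

\begin{quote}
{\it In a locally finite variety of linear algebras over a field, is
the freeness of all finite projective algebras equivalent to local
nilpotence?}
\end{quote}

In this paper we classify the projective-free locally finite
varieties in every signature (Theorem~\ref{main_thm}), and we answer
this question affirmatively (Corollary~\ref{BO_cor}). A finite algebra
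is \textbf{E-minimal} if each of its idempotent unary polynomials is
constant or is the identity map. Apart from a necessary restriction
on constants, explained in Section~\ref{terms}, the main theorem says
that the following are equivalent for a nontrivial locally finite
variety $\V$:
\begin{enumerate}
\item Every projective algebra in $\V$ is free.
\item Every finite projective algebra in $\V$ is free.
\item Every finite algebra in $\V$ is E-minimal.
\end{enumerate}
When $\V$ is generated by a finite algebra given by its tables, these
conditions can be tested in polynomial time
(Corollary~\ref{decide_cor}).

A second theorem (Theorem~\ref{count_thm}) concerns the number of
projective algebras. We show that the number of $n$-generated
projective algebras in $\V$ is bounded by a polynomial in $n$ if and
only if, in each finite member of $\V$, idempotent twin polynomials
have ranges of equal size. For varieties of groups, rings or loops,
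and more generally for Maltsev varieties, this means that all finite
members are nilpotent.

\section{Retractive terms, twins, and nilpotence}\label{terms}

Throughout the paper, $\V$ is a nontrivial locally finite variety. We
use the same letter for an algebra and its universe, and we write
$\gen{Y}$ for the subalgebra generated by $Y$. The $\V$-free algebra
over $X$ is $F(X)$, or $F(n)$ if $|X|=n$. If there are no nullary
symbols, then the empty algebra is admitted, and it is $F(0)$.

A \textbf{basis} is a free generating set. A subset of an algebra is
\textbf{independent} if it is a basis of the subalgebra it generates;
equivalently, every relation among distinct elements of the subset is
an identity of $\V$. Thus subsets of a basis are independent, and so
is the union of a chain of independent sets. If $X$ is a basis of
$F$, $Z\subseteq X$, and $Z'$ is another basis of $\gen{Z}$, then
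$(X\setminus Z)\cup Z'$ is a basis of $F$. Since $\V$ is nontrivial,
no element of a basis is generated by the others, so
$|F(0)|<|F(1)|<|F(2)|<\cdots$.

Following \cite[Section~2]{KMS}, we call a unary term $u$ a
\textbf{pseudoconstant} if $\V\models u(x)\approx u(y)$, and we
consider the condition
\begin{equation}\tag{C}\label{C}
\text{if $\V$ has a pseudoconstant, then $\V$ has a nullary symbol.}
\end{equation}
It holds for groups and for linear algebras in their usual
signatures, where the one-element algebra is free of rank zero.

Let $t(x,\tup y)$ be a term with a distinguished variable $x$. Its
\textbf{iterates} are $t^{(1)}=t$ and
$t^{(k+1)}(x,\tup y)=t(t^{(k)}(x,\tup y),\tup y)$. We call $t$
\textbf{retractive} if $\V\models t^{(2)}\approx t$. Let $f_t$ be the
endomorphism of $F(x,\tup y)$ that sends $x$ to $t(x,\tup y)$ and
fixes $\tup y$. Then $f_t^k(x)=t^{(k)}(x,\tup y)$. Hence $t$ is
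retractive exactly when $f_t$ is idempotent. As $F(x,\tup y)$ is
finite, every term has a retractive iterate.

We count algebras with at most one element as E-minimal, and we call
$\V$ an \textbf{E-minimal variety} if all of its finite members are
E-minimal.

\begin{lm}\label{dichotomy}
$\V$ is E-minimal if and only if every retractive term $t(x,\tup y)$
satisfies
\[
\V\models t(x,\tup y)\approx x\qquad\text{or}\qquad
\V\models t(x,\tup y)\approx t(x',\tup y).
\]
\end{lm}

\begin{proof}
If $t$ is retractive, then $a\mapsto t(a,\tup y)$ is an idempotent
polynomial of the finite algebra $F(x,x',\tup y)$. If this polynomial
is the identity map we get the first identity, and if it is constant
we get the second. Conversely, an idempotent polynomial
$t(x,\tup a)$ of a member of $\V$ does not change when $t$ is
replaced by a retractive iterate. The two alternatives then make it
the identity map or a constant.
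\end{proof}

Say that a term is \textbf{invertible} in $x$ if some iterate equals
$x$ in $\V$, and \textbf{nilpotent} in $x$ if some iterate is
independent of $x$ in $\V$. In an E-minimal variety, every term is
invertible or nilpotent in each of its variables.

The next lemma takes the place of Nakayama's Lemma. For E-minimal
algebras it is a variant of facts from Chapter~4 of \cite{HM}. Tuples
are said to be related by a congruence if they are related in every
coordinate.

\begin{lm}\label{nakayama}
Let $A$ be a finite nonempty algebra, and let $J$ be a two-sided
ideal of the monoid $\Pol_1(A)$ of unary polynomials. Assume that
every idempotent in $J$ is constant. Then there are congruences
\[
1_A=\gamma_0\geq\gamma_1\geq\cdots\geq\gamma_N=0_A
\]
with the following property. Let $g$ be a polynomial of $A$ such that
fixing all but one of its arguments always produces a member of $J$.
If $k<N$ and $\tup a\mathrel{\gamma_k}\tup b$, then
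$g(\tup a)\mathrel{\gamma_{k+1}}g(\tup b)$.
\end{lm}

\begin{proof}
Put $\gamma_0=1_A$, and let $\gamma_{k+1}$ be the equivalence
relation generated by the pairs $(f(a),f(b))$ with $f\in J$ and
$(a,b)\in\gamma_k$. This set of pairs is closed under unary
polynomials, so $\gamma_{k+1}$ is a congruence, and
$\gamma_{k+1}\leq\gamma_k$. The assertion about $g$ follows by
changing one argument at a time.

By induction, $\gamma_k$ is generated by the pairs $(f(a),f(b))$
where $f=f_1\cdots f_k$ is a composite of $k$ members of $J$. If
$k>|J|$, then $f_1\cdots f_i=f_1\cdots f_j$ for some
$1\leq i<j\leq k$. Put $h=f_{i+1}\cdots f_j\in J$. Then
$f_1\cdots f_i=f_1\cdots f_i\,h^m$ for every $m$. Some $h^m$ is
idempotent, hence constant, so $f$ is constant. Thus $\gamma_N=0_A$
for $N=|J|+1$.
\end{proof}

Two unary polynomials are \textbf{twins} if they have the form
$t(x,\tup a)$ and $t(x,\tup b)$ for the same term $t$. We say that
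$\V$ has \textbf{balanced twins} if, in every finite $A\in\V$,
idempotent twins have ranges of the same size. By passing to
iterates, this is equivalent to saying that $|t(A,\tup a)|$ is
independent of $\tup a$ whenever $t$ is retractive and $A\in\V$ is
finite.

An algebra $A$ is (left) \textbf{nilpotent} if it has congruences
$1_A=\gamma_0\geq\cdots\geq\gamma_N=0_A$ such that
\begin{equation}\label{central}
t(\tup a,\tup u)\mathrel{\gamma_{k+1}}t(\tup b,\tup u)
\quad\Longrightarrow\quad
t(\tup a,\tup v)\mathrel{\gamma_{k+1}}t(\tup b,\tup v)
\end{equation}
for all $k<N$, all terms $t$, all $\tup a\mathrel{\gamma_k}\tup b$,
and all $\tup u,\tup v$. For groups this is the usual notion. The
connection between nilpotence and twins is due to Kearnes
\cite{kearnes93,kearnes97,kearnes99}. We include proofs of the two
facts that we need.

\begin{lm}\label{nilp_lm}
If every finite member of $\V$ is nilpotent, then $\V$ has balanced
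twins. The converse holds if $\V$ has a Maltsev term.
\end{lm}

\begin{proof}
Let $A$ be finite and nilpotent, and let $t$ be retractive. Take
distinct $a,b\in t(A,\tup v)$, and choose $k$ with
$(a,b)\in\gamma_k\setminus\gamma_{k+1}$. Since $t(x,\tup v)$ fixes
$a$ and $b$, \eqref{central} shows that
$t(a,\tup u)\neq t(b,\tup u)$ for every $\tup u$. Hence
$|t(A,\tup v)|\leq|t(A,\tup u)|$, and equality follows by symmetry.

Now assume that $\V$ has balanced twins and a Maltsev term $m$. Let
$A\in\V$ be finite and nonempty, and let $J$ consist of all twins of
constant unary polynomials of $A$. This is an ideal of $\Pol_1(A)$,
and its idempotents are constant because twins are balanced. Take
the congruences $\gamma_k$ from Lemma~\ref{nakayama}. Suppose that
$\tup a\mathrel{\gamma_k}\tup b$ and that the premise of
\eqref{central} holds. Put
\[
g(\tup x)=m\bigl(t(\tup x,\tup v),\,t(\tup x,\tup u),\,
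t(\tup a,\tup u)\bigr).
\]
This polynomial becomes constant when $\tup v$ is replaced by
$\tup u$, so Lemma~\ref{nakayama} applies to it. Therefore
\[
t(\tup a,\tup v)=g(\tup a)\mathrel{\gamma_{k+1}}g(\tup b)
\mathrel{\gamma_{k+1}}t(\tup b,\tup v),
\]
where the last step uses the premise.
\end{proof}

\begin{lm}\label{onto_lm}
Assume that $\V$ has balanced twins. If $s(x,\tup y)$ is retractive
and $A\in\V$ is finite, then $s(s(A,\tup b),\tup a)=s(A,\tup a)$ for
all tuples $\tup a,\tup b$ in $A$.
\end{lm}

\begin{proof}
Let $w(x,\tup y,\tup z)$ be a retractive iterate of
$s(s(x,\tup z),\tup y)$. Then
\[
w(A,\tup a,\tup b)\subseteq s(s(A,\tup b),\tup a)\subseteq
s(A,\tup a)=w(A,\tup a,\tup a),
\]
and the first and last sets have the same size.
\end{proof}

\section{Retracts of Free Algebras}\label{retracts}

The first three lemmas of this section show that an E-minimal variety
satisfying \eqref{C} is projective-free. We follow the plan of
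Kaplansky's proof \cite{kaplansky}: we reduce to countably many
generators, and then absorb one element at a time into a free factor.
His proof uses a complementary summand, which is not available here.
Instead, we prove each statement relative to a set $B$ of basis
elements that have already been chosen.

\begin{lm}\label{finite_lm}
\emph{(The finite case.)}
Let $\V$ be E-minimal and satisfy \eqref{C}. Let $F$ be a finite free
algebra with basis $X$, let $e$ be an idempotent endomorphism of $F$
with image $P$, and let $B\subseteq X\cap P$. Then $F$ has a basis
$X'\supseteq B$ such that $P=\gen{X'\cap P}$.
\end{lm}

\begin{proof}
Among the bases of $F$ that contain $B$, choose $X'$ so that
$D=X'\cap P$ is as large as possible. Put $Y=X'\setminus D$. We may
assume that $Y\neq\emptyset$. List $D$ as $\tup d$ and $Y$ as
$\tup y=(y_1,\ldots,y_n)$, and write $e(y_i)=t_i(\tup y,\tup d)$.

Suppose that some $t_i$ is invertible in some $y_j$. The endomorphism
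of $F$ that sends $y_j$ to $e(y_i)$ and fixes the rest of $X'$ then
has a power equal to the identity, so it is an automorphism. It
carries $X'$ to a basis that contains $D$ and one further element of
$P$. This contradicts the choice of $X'$. Hence every $t_i$ is
nilpotent in every $y_j$.

Let $A$ be the free algebra over $X'$ together with new generators
$\tup y^*=(y_1^*,\ldots,y_n^*)$. It is finite, it is E-minimal, and
$|A|>1$. So the unary polynomials of $A$ that are not permutations
form an ideal $J$ whose idempotents are constant. Take the
congruences $\gamma_k$ from Lemma~\ref{nakayama}, and define
\[
E\colon A^n\to A^n,\qquad
E(\tup a)=\bigl(t_1(\tup a,\tup d),\ldots,t_n(\tup a,\tup d)\bigr).
\]
If we fix all but one of the $n$ arguments in a coordinate of $E$,
we get a polynomial with a constant power, and this lies in $J$.
Hence $E$ maps $\gamma_k$-related tuples to $\gamma_{k+1}$-related
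tuples, so $E^N$ is constant.

On the other hand, $e$ is idempotent and fixes $\tup d$. Applying $e$
to the equation $e(y_i)=t_i(\tup y,\tup d)$ gives
\[
t_i(\tup y,\tup d)=
t_i\bigl(t_1(\tup y,\tup d),\ldots,t_n(\tup y,\tup d),\tup d\bigr).
\]
These relations among basis elements are identities of $\V$, so
$E^2=E$. Thus $E$ itself is constant, and
$t_i(\tup y,\tup d)=t_i(\tup y^*,\tup d)$ for each $i$. This means
that each $t_i$ is independent of the variables $\tup y$ in $\V$.

If $D$ is empty, then $t_1(x,\ldots,x)$ is a pseudoconstant, and
\eqref{C} provides a nullary symbol. So in all cases there is an
element $c\in\gen D$. Now $e(y_i)=t_i(c,\ldots,c,\tup d)\in\gen D$
for each $i$, and therefore $P=\gen{e(X')}=\gen D$.
\end{proof}

\begin{lm}\label{countable_lm}
\emph{(The countable case.)}
Let $\V$ be E-minimal and satisfy \eqref{C}. Let $F$ be free with
basis $B\cup C$, where $B$ is arbitrary and $C$ is countable. If $e$
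is an idempotent endomorphism of $F$ that fixes $B$ pointwise, then
$P=e(F)$ has a basis containing $B$.
\end{lm}

\begin{proof}
Call a subset of $P$ \emph{good} if it is contained in some basis of
$F$. The set $B$ is good.

\begin{clm}\label{absorb}
If $S$ is good and $a\in P$, then there is a good set
$S'\supseteq S$ with $a\in\gen{S'}$.
\end{clm}

\cproof
Let $X\supseteq S$ be a basis of $F$. Choose finite sets
$Y\subseteq Z\subseteq X$ with $a\in\gen Y$ and
$e(Y)\subseteq\gen Z$. Define an endomorphism $\varphi$ of the finite
free algebra $G=\gen Z$ by
\[
\varphi(z)=
\begin{cases}
e(z)&\text{if $z\in Y\cup(S\cap Z)$,}\\
a&\text{for all other $z\in Z$.}
\end{cases}
\]
Then $\varphi(G)\subseteq P$, and $\varphi$ fixes $a$ and every
element of $S\cap Z$. An idempotent power $h$ of $\varphi$ has the
same properties. By Lemma~\ref{finite_lm}, $G$ has a basis
$Z'\supseteq S\cap Z$ such that $h(G)=\gen D$ for $D=Z'\cap h(G)$.
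Put $S'=S\cup D$. This subset of $P$ lies in the basis
$(X\setminus Z)\cup Z'$ of $F$, and $a\in h(G)\subseteq\gen{S'}$.
\cqed

List $C$ as $c_1,c_2,\ldots$. By the claim there are good sets
$B=S_0\subseteq S_1\subseteq\cdots$ with $e(c_i)\in\gen{S_i}$. Each
$S_i$ is independent, so their union is independent. The union
generates $\gen{B\cup e(C)}=P$.
\end{proof}

\begin{lm}\label{general_lm}
\emph{(The general case.)}
If $\V$ is E-minimal and satisfies \eqref{C}, then $\V$ is
projective-free.
\end{lm}

\begin{proof}
Let $e$ be an idempotent endomorphism of $F(X)$ with image $P$. Call
$Y\subseteq X$ \emph{closed} if $e(Y)\subseteq\gen Y$. Unions of
closed sets are closed. Each $e(x)$ involves only finitely many
generators, so every element of $X$ lies in a countable closed set.
Hence there is an increasing chain $(X_\alpha)_{\alpha\leq\lambda}$
of closed sets, with unions taken at limit ordinals, such that
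$X_0=\emptyset$, $X_\lambda=X$, and each
$X_{\alpha+1}\setminus X_\alpha$ is countable. Put
$P_\alpha=e(\gen{X_\alpha})\subseteq\gen{X_\alpha}$.

We construct an increasing chain of sets $B_\alpha$ such that
$B_\alpha$ is a basis of $P_\alpha$. Then $B_\lambda$ will be a basis
of $P$. Start with $B_0=\emptyset$, and take unions at limit
ordinals.

Suppose that $B_\alpha$ is given. Let
$C=X_{\alpha+1}\setminus X_\alpha$, and let $H$ be the free algebra
over the disjoint union of $B_\alpha$ and $C$. Identify $P_\alpha$
with the subalgebra of $H$ generated by $B_\alpha$. Define
homomorphisms $\sigma\colon H\to P_{\alpha+1}$ and
$\tau\colon\gen{X_{\alpha+1}}\to H$ by
\[
\sigma(b)=b,\quad \sigma(c)=e(c),\qquad
\tau(x)=e(x),\quad \tau(c)=c
\]
for $b\in B_\alpha$, $c\in C$ and $x\in X_\alpha$. Checking on
generators, we find that $\sigma\tau$ is the restriction of $e$ to
$\gen{X_{\alpha+1}}$. In particular, $\sigma\tau$ is the identity on
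$P_{\alpha+1}$. Therefore $\tau\sigma$ is an idempotent endomorphism
of $H$, and $\sigma$ maps its image isomorphically onto
$P_{\alpha+1}$.

Since $\tau$ agrees with $e$ on $\gen{X_\alpha}$, the map
$\tau\sigma$ fixes $B_\alpha$ pointwise. By Lemma~\ref{countable_lm},
its image has a basis containing $B_\alpha$. Let $B_{\alpha+1}$ be
the image of this basis under $\sigma$.
\end{proof}

If we assume only that twins are balanced, then $F(1)$ may have
nonfree retracts. The next lemma shows that these account for all
finite projective algebras. For retractive unary terms
$u_1,\ldots,u_n$, let $G(u_1,\ldots,u_n)$ be the algebra presented in
$\V$ by generators $z_1,\ldots,z_n$ and relations $u_i(z_i)=z_i$. It
is the coproduct of the algebras $G(u_i)$, and $G(u_i)$ is isomorphic
to the retract $\gen{u_i(x)}$ of $F(x)$.

\begin{lm}\label{coproduct_lm}
Assume that $\V$ has balanced twins and a nullary symbol $c$. Then
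every finite projective algebra $P\in\V$ is isomorphic to some
$G(u_1,\ldots,u_n)$.
\end{lm}

\begin{proof}
Among the algebras $G=G(u_1,\ldots,u_n)$ that map onto $P$, choose
one of least cardinality. There are such algebras, since
$G(x,\ldots,x)=F(n)$. As $P$ is projective, we may assume that
$P=e(G)$ for an idempotent endomorphism $e$ of $G$.

Call $(z_1,\ldots,z_n)$ a \emph{frame} if it is the image of the
defining tuple of generators under an automorphism of $G$. For a
frame, every assignment $z_i\mapsto a_i\in u_i(A)$, with $A\in\V$,
extends uniquely to a homomorphism $G\to A$. Choose a frame with as
many entries in $P$ as possible. If all entries lie in $P$, then
$P=G$. So suppose, after renumbering, that $z_1\notin P$.

Put $p_i=e(z_i)\in u_i(P)$, and write $p_1=t(z_1,\ldots,z_n)$.
Replacing $t$ by $u_1(t)$, we may assume that
$\V\models u_1(t)\approx t$. Let $s=t^{(k)}$ be a retractive iterate
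of $t$ in its first variable, and put $v(x)=s(x,c,\ldots,c)$. Then
$v$ is retractive, and $\V\models u_1(v(x))\approx v(x)$. We obtain a
contradiction in each of two cases.

\emph{Case 1: $v(G)=u_1(G)$.}
The set $s(G,z_2,\ldots,z_n)$ is contained in $u_1(G)$. It has the
same size as $v(G)$, because twins are balanced, so it equals
$u_1(G)$. Thus it contains $z_1$, whence $s(z_1,\ldots,z_n)=z_1$. Let
$f$ be the endomorphism of $G$ that sends $z_1$ to $p_1$ and fixes
$z_2,\ldots,z_n$. Then $f^k(z_1)=s(z_1,\ldots,z_n)=z_1$, so $f$ is an
automorphism. Hence $(p_1,z_2,\ldots,z_n)$ is a frame with more
entries in $P$, a contradiction.

\emph{Case 2: $v(G)\subsetneq u_1(G)$.}
The algebra $G'=G(v,u_2,\ldots,u_n)$ is a homomorphic image of $G$.
It is not isomorphic to $G$, because
\[
|\Hom(G',G)|=|v(G)|\prod_{i\geq2}|u_i(G)|<|\Hom(G,G)|.
\]
So $|G'|<|G|$. Applying $e$ to $p_1=t(z_1,\ldots,z_n)$ gives
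$p_1=t(p_1,\ldots,p_n)$, and hence $p_1=s(p_1,\ldots,p_n)$. By
Lemma~\ref{onto_lm}, there is $q\in v(P)$ with
$p_1=s(q,p_2,\ldots,p_n)$. The elements $q,p_2,\ldots,p_n$ generate
$P$, so $G'$ maps onto $P$. This contradicts the choice of $G$.
\end{proof}

\section{The Main Theorems}\label{main}

\begin{thm}\label{main_thm}
The following are equivalent for a nontrivial locally finite
variety~$\V$.
\begin{enumerate}
\item Every projective algebra in $\V$ is free.
\item Every finite projective algebra in $\V$ is free.
\item Every finite algebra in $\V$ is E-minimal, and \eqref{C} holds.
\end{enumerate}
If $\V$ is generated by a finite algebra $A$, then they are also
equivalent to
\begin{enumerate}
\item[(4)] $A^2$ is E-minimal, and \eqref{C} holds.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (1)$\Rightarrow$(2) is trivial, and
(3)$\Rightarrow$(1) is Lemma~\ref{general_lm}.

[(2)$\Rightarrow$(3)]
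We apply to retracts the counting argument that Kearnes, Moorhead and
Szendrei use for subalgebras in \cite[Claim~4.2]{KMS}.

\begin{clm}\label{squeeze}
Let $n\geq0$ and let $t(x,y_1,\ldots,y_n)$ be retractive. In
$F(x,\tup y)$, either $t(x,\tup y)=x$ or
$t(x,\tup y)\in\gen{y_1,\ldots,y_n}$.
\end{clm}

\cproof
The image $R$ of the idempotent endomorphism $f_t$ is a finite
projective algebra, so it is free. Moreover,
\[
F(n)\cong\gen{y_1,\ldots,y_n}\leq R\leq F(x,\tup y)\cong F(n+1).
\]
No free algebra has size strictly between $|F(n)|$ and $|F(n+1)|$, so
one of the two inclusions is an equality. If it is the first, then
$t(x,\tup y)\in\gen{y_1,\ldots,y_n}$. If it is the second, then $f_t$
is idempotent and surjective, so $t(x,\tup y)=x$.
\cqed

By the claim and Lemma~\ref{dichotomy}, $\V$ is E-minimal. A
pseudoconstant $u$ is retractive, and $u(x)\neq x$ because $\V$ is
nontrivial. The case $n=0$ of the claim gives
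$u(x)\in\gen{\emptyset}$, so there is a nullary symbol. Thus
\eqref{C} holds.

[(3)$\Leftrightarrow$(4)]
Only (4)$\Rightarrow$(3) needs proof. Let $t(x,\tup y)$ be a
retractive term with $\V\not\models t\approx x$. Choose $\tup v$ in
$A$ so that $t(x,\tup v)$ is not the identity map. For any $\tup u$,
the map $(a,b)\mapsto(t(a,\tup u),t(b,\tup v))$ is an idempotent
polynomial of $A^2$ other than the identity, so it is constant. Hence
$t$ is independent of $x$ in $A$, and therefore in $\V$. Now apply
Lemma~\ref{dichotomy}.
\end{proof}

Let $\pi_\V(n)$ be the number of isomorphism types of projective
algebras in $\V$ that are generated by at most $n$ elements. The
isomorphism types of finite projective algebras form a commutative
monoid under the coproduct $\sqcup$. Let $K_0(\V)$ be its
Grothendieck group.

\begin{thm}\label{count_thm}
The following are equivalent for a nontrivial locally finite
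variety~$\V$.
\begin{enumerate}
\item $\V$ has balanced twins.
\item $\pi_\V(n)$ is bounded above by a polynomial in $n$.
\item $K_0(\V)$ is finitely generated.
\end{enumerate}
If $\V$ has a nullary symbol, then they are equivalent to
\begin{enumerate}
\item[(4)] Every finite projective algebra in $\V$ is a finite
  coproduct of $1$-generated projective algebras.
\end{enumerate}
If $\V$ has a Maltsev term, then (1)--(3) are equivalent to
\begin{enumerate}
\item[(5)] Every finite algebra in $\V$ is nilpotent.
\end{enumerate}
If (1) fails, then $K_0(\V)$ has infinite rank, and
$\pi_\V(n)/n^d\to\infty$ for every $d$.
\end{thm}

\begin{proof}
For a finite projective $P$ and a finite nonempty $A\in\V$, put
$h_P(A)=|\Hom(P,A)|$. This is a positive integer, and
$h_{P\sqcup Q}=h_Ph_Q$. So $[P]\mapsto h_P$ defines a homomorphism
from $K_0(\V)$ to a multiplicative group of functions with positive
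rational values.

If $P$ and $Q$ are nonempty and $h_P=h_Q$, then $P\cong Q$. This is
Lov\'asz's argument \cite{lovasz}: $h_P(A)$ is the sum, over the
nonempty subalgebras $B\leq A$, of the number of surjective
homomorphisms $P\to B$. By induction on $|A|$, the algebras $P$ and
$Q$ have equally many surjective homomorphisms onto $A$. So each of
them maps onto the other. If we do not assume that $P$ and $Q$ are
nonempty, then $h_P=h_Q$ still gives $P\sqcup F(1)\cong Q\sqcup F(1)$.
Thus the homomorphism on $K_0(\V)$ is injective.

[(1)$\Rightarrow$(2), (3)]
For a retractive binary term $w(x,y)$ and a finite nonempty $A\in\V$,
put $r_w(A)=|w(A,a)|$. By (1), this does not depend on $a\in A$. Let
$w_1,\ldots,w_q$ represent the retractive binary terms that depend on
$x$ in $\V$. For all other retractive binary terms, $r_w$ is
identically $1$.

\begin{clm}\label{product}
For each finite projective $P$ there are integers $m_j\geq0$ such
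that $h_P=r_{w_1}^{m_1}\cdots r_{w_q}^{m_q}$.
\end{clm}

\cproof
Write $P$ as the image of an idempotent endomorphism
$x_i\mapsto t_i(\tup x)$ of some $F(n)$. Then $h_P(A)$ is the number
of $\tup a\in A^n$ with $t_i(\tup a)=a_i$ for all $i$. Let $\V'$ be
obtained from $\V$ by adding a nullary symbol $c$ and no new
identities. This variety is locally finite and has balanced twins.
The same terms $t_i$ define a retract $P'$ of the $\V'$-free algebra
of rank $n$. For any interpretation $a\in A$ of $c$, the number of
homomorphisms from $P'$ to $(A,a)$ is $h_P(A)$.

By Lemma~\ref{coproduct_lm}, $P'\cong G(u_1,\ldots,u_\ell)$ in $\V'$.
Each $u_i(x)$ has the form $w(x,c)$ for a retractive binary term $w$
of $\V$. So $h_P(A)$ is the product of the corresponding numbers
$|w(A,a)|=r_w(A)$.
\cqed

By the claim, $K_0(\V)$ embeds in a finitely generated abelian group,
so (3) holds. For $A=F(x,x',y)$ we have $r_{w_j}(A)\geq2$ for every
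$j$. If $P$ has at most $n$ generators, then $h_P(A)\leq|A|^n$, so
$m_j\leq n\log_2|F(3)|$. Allowing for the empty algebra, we get
\[
\pi_\V(n)\leq1+\bigl(1+n\log_2|F(3)|\bigr)^q,
\]
which proves (2).

[(2)$\Rightarrow$(1), (3)$\Rightarrow$(1), and the last assertion]
Assume that (1) fails. Choose a retractive term $t(x,y_1,\ldots,y_m)$
and a finite $A\in\V$ such that the positive integers
$r(\tup a)=|t(A,\tup a)|$, $\tup a\in A^m$, are not all equal. For
$k\geq1$, let $P_k$ be the image of the idempotent endomorphism of
$F(x_1,\ldots,x_k,\tup y)$ that sends each $x_i$ to $t(x_i,\tup y)$
and fixes $\tup y$. Then $P_k$ is projective, it is generated by
$k+m$ elements, and
\[
h_{P_k}(A)=\sum_{\tup a\in A^m}r(\tup a)^k.
\]
The next claim is an elementary case of a theorem of P\'olya
\cite{polya}.

\begin{clm}\label{primes}
Infinitely many primes divide at least one of the numbers
$h_{P_k}(A)$.
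\end{clm}

\cproof
Divide the $r(\tup a)$ by their greatest common divisor to obtain
integers $\rho(\tup a)$, and put $M_k=\sum_{\tup a}\rho(\tup a)^k$.
Then $M_k$ divides $h_{P_k}(A)$. Some $\rho(\tup a)$ exceeds $1$, so
$M_k\to\infty$. Suppose that all prime divisors of all $M_k$ lie in a
finite set $S$. For $p\in S$, let $n_p$ be the number of $\tup a$
with $p\nmid\rho(\tup a)$. Then $1\leq n_p\leq|A|^m$. Choose $j$ with
$2^j>|A|^m$. If $k\geq j$ is divisible by $p^{j-1}(p-1)$ for every
$p\in S$, then
\[
M_k\equiv n_p\not\equiv0\pmod{p^j}\qquad\text{for all $p\in S$.}
\]
So $M_k\leq\prod_{p\in S}p^j$ for arbitrarily large $k$, which is
impossible.
\cqed

A subgroup of finite rank in the multiplicative group of positive
rationals involves only finitely many primes. So the numbers
$h_{P_k}(A)$ generate a group of infinite rank, and $K_0(\V)$ has
infinite rank. Given $d\geq1$, choose $k_1,\ldots,k_d$ so that the
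numbers $h_{P_{k_i}}(A)$ are multiplicatively independent, and put
$K=m+\max_i k_i$. Form the coproducts that contain between $0$ and
$n/(dK)$ copies of each $P_{k_i}$. They are pairwise nonisomorphic,
and each has at most $n$ generators. Hence
$\pi_\V(n)\geq(n/(dK))^d$. As $d$ is arbitrary, the last assertion
follows, and (2) and (3) fail.

[Items (4) and (5)]
If there is a nullary symbol, then (1)$\Rightarrow$(4) is
Lemma~\ref{coproduct_lm}. Also (4)$\Rightarrow$(3), since $F(1)$ has
only finitely many quotients. If there is a Maltsev term, then
(1)$\Leftrightarrow$(5) is Lemma~\ref{nilp_lm}.
\end{proof}

We can now solve the problem of Bahturin and Olshanskii. For a linear
algebra $A$, let $A^{[k]}$ be the span of all products of at least
$k$ elements, with any bracketing. A variety of linear algebras is
\emph{locally nilpotent} if each finitely generated member satisfies
$A^{[k]}=0$ for some $k$.

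\begin{cor}\label{BO_cor}
The following are equivalent for a locally finite variety $\V$ of
linear algebras over a field.
\begin{enumerate}
\item Every projective algebra in $\V$ is free.
\item Every finite projective algebra in $\V$ is free.
\item $\pi_\V(n)$ is bounded above by a polynomial in $n$.
\item $\V$ is locally nilpotent.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $\V$ is nontrivial. Clearly (1) implies (2), and
(2) implies that $\pi_\V(n)=n+1$.

[(3)$\Rightarrow$(4)]
Since $x-y+z$ is a Maltsev term, Theorem~\ref{count_thm} shows that
every finite $A\in\V$ has a chain of congruences satisfying
\eqref{central}. Let $A=I_0\supseteq\cdots\supseteq I_N=0$ be the
corresponding ideals. Apply \eqref{central} to the terms $xy$ and
$yx$, with $a\in I_k$ and $b=u=0$. This gives
$I_kA+AI_k\subseteq I_{k+1}$. In a product of at least $2^{k+1}$
elements, one of the two outermost factors is a product of at least
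$2^k$ elements. By induction, $A^{[2^k]}\subseteq I_k$, so
$A^{[2^N]}=0$.

[(4)$\Rightarrow$(1)]
Let $A\in\V$ be finite. For each unary polynomial $f$ of $A$ there is
a scalar $\lambda$ such that, for all $k\geq1$,
\[
a-b\in A^{[k]}\quad\Longrightarrow\quad
f(a)-f(b)\equiv\lambda(a-b)\pmod{A^{[k+1]}}.
\]
Indeed, this holds for constants and for the identity map, and it is
preserved by linear combinations. It holds for a product $f(x)g(x)$
with $\lambda=0$, because
\[
f(a)g(a)-f(b)g(b)=(f(a)-f(b))g(a)+f(b)(g(a)-g(b)).
\]
We know that $A^{[k]}=0$ for large $k$. So $f$ is injective if
$\lambda\neq0$, and some power of $f$ is constant if $\lambda=0$.
Thus $A$ is E-minimal. Since $0$ is a nullary symbol,
Theorem~\ref{main_thm} applies.
\end{proof}

\begin{cor}\label{decide_cor}
There is a polynomial time algorithm which, given the operation
tables of a nontrivial finite algebra $A$ of finite signature,
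decides whether the variety generated by $A$ is projective-free.
\end{cor}

\begin{proof}
For $a\neq b$ and $c\neq d$ in $A$, let $S(a,b,c,d)$ be the
subalgebra of $A^4$ generated by $(a,b,c,d)$ and all tuples
$(u,u,v,v)$. It contains a tuple of the form $(a,b,z,z)$ exactly when
there are a term $t$ and tuples $\tup u,\tup v$ with
\[
t(a,\tup u)=a,\qquad t(b,\tup u)=b,\qquad t(c,\tup v)=t(d,\tup v).
\]
These equations pass to a retractive iterate of $t$, which then
violates both alternatives of Lemma~\ref{dichotomy}. Conversely, a
retractive term that violates both alternatives satisfies such
equations. This is because a nonconstant idempotent map has two fixed
points, and a nonidentity idempotent map is not injective. So we can
test E-minimality of the variety by generating fewer than $|A|^4$
subalgebras of $A^4$.

There is a pseudoconstant exactly when every two elements of $A$ are
identified by some unary term operation, since such operations can be
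composed to shrink the range to one point. This holds exactly when
every $1$-generated subalgebra of $A^2$ meets the diagonal. So
\eqref{C} can also be tested in polynomial time. Now apply
Theorem~\ref{main_thm}.
\end{proof}

\section{Closing Remarks}\label{closing}

Theorem~\ref{main_thm} is an explicit classification, because the
structure of E-minimal algebras is known. Their theory was developed
by Hobby and McKenzie in Chapters~4 and~13 of \cite{HM} and was
completed by Kiss in \cite{kiss}. We end by comparing the theorem
with earlier results.

The result of Hall \cite{hall} mentioned in the introduction is:

\begin{thm}
A nilpotent variety of groups whose exponent is zero or a prime power
is projective-free.
\end{thm}

Our results say nothing about exponent zero. For locally finite
varieties of groups, Theorem~\ref{main_thm} shows that prime power
exponent is necessary and sufficient, whether or not the variety is
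nilpotent. It is necessary because a cyclic group whose order has two
distinct prime divisors is not E-minimal. For sufficiency, let
$(G_k)$ be a descending central series of a finite $p$-group with
factors of order $p$. If the exponents of $x$ in a polynomial $f(x)$
add up to $\lambda$, then $f(az)\equiv f(a)z^\lambda$ modulo
$G_{k+1}$ for $z\in G_k$. So $f$ is a permutation if $p\nmid\lambda$,
and $f$ has a constant power otherwise.
\bigskip

Kaplansky's theorem \cite{kaplansky} is:

\begin{thm}
Every projective module over a local ring is free.
\end{thm}

For a finite nonzero ring $R$, Lemma~\ref{dichotomy} shows that the
variety of $R$-modules is E-minimal exactly when $0$ and $1$ are the
only idempotents of $R$, that is, when $R$ is local. So
Lemma~\ref{general_lm} extends the finite ring case of Kaplansky's
theorem to arbitrary signatures. In the same way,
Lemma~\ref{coproduct_lm} extends the decomposition of finite
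projective $R$-modules into cyclic summands, and
Theorem~\ref{count_thm} identifies the locally finite varieties with
a constant in which such a decomposition is possible.
\bigskip

Pirashvili \cite{pirashvili} showed that freeness of projectives
passes from an algebraic theory to its linear extensions. By
\cite{JP}, the iterated linear extensions of abelian Maltsev theories
are exactly the nilpotent Maltsev theories. The varieties in
Theorem~\ref{main_thm} need not have a Maltsev term. For example,
every locally finite variety of semigroups with a named zero, whose
finite members are nilpotent semigroups, is E-minimal: a word of
length at least two that contains $x$ has an iterate equal to $0$.

Nor need the varieties be nilpotent. The commutative associative
algebras over the $2$-element field that satisfy $x^2\approx0$ form a
locally finite, locally nilpotent variety in which no product of
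distinct free generators vanishes. In its free algebra on
$x_1,x_2,\ldots$, the elements $x_i+x_{2i}x_{2i+1}$ generate modulo
products. They do not generate the algebra, since they vanish in the
nonzero direct limit of free algebras obtained by repeatedly
substituting $x_{2i}x_{2i+1}$ for $x_i$. So the usual argument for
nilpotent algebras, which lifts an arbitrary basis from the abelian
quotient, fails here in infinite rank. Claim~\ref{absorb} is what
replaces it.
\bigskip

Finally, Kearnes, Moorhead and Szendrei \cite{KMS} treated the
stronger Schreier property:

\begin{thm}
Let $\V$ be a nontrivial locally finite variety satisfying \eqref{C}.
All subalgebras of free algebras of $\V$ are free if and only if each
unary polynomial of each finite member of $\V$ is constant or a
permutation.
\end{thm}

Theorem~\ref{main_thm} shows that passing from subalgebras to
retracts corresponds exactly to imposing this condition on the
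idempotent polynomials alone.

\end{document}
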